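\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\sm}{\setminus}
\newcommand{\HH}{\mathcal{H}^1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Nonlocal Alexandrov theorem by chords]{Alexandrov theorem for general nonlocal curvatures: a short proof by chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Rigidity, nonlocal mean curvature, measurable sets, continuous Steiner symmetrization.}
\subjclass[2020]{53C24, 49Q15, 28A75.}

\begin{abstract}
Let $h$ be a radial, non-increasing, non-negative kernel of locally bounded variation in $\R^d$. We give a short, self-contained proof of the theorem of Bucur and Fragal\`a that a nondegenerate set of finite measure with constant nonlocal $h$-mean curvature is a finite union of balls. The method of moving planes is replaced by one integral identity on the chords of the set. We also determine exactly which unions of balls occur. Two assertions of the original statement, the equality of the radii and the lower bound on the mutual distances, can fail if $h$ has a long plateau at an intermediate height. We give a counterexample, and prove both assertions when there is no such plateau.
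\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, and let $h(x)=\varphi(|x|)$ be a kernel in $L^1_{\rm loc}(\R^d)$, with $\varphi$ non-negative and non-increasing. We write $h_x(y):=h(x-y)$. When $h$ is integrable, the \emph{nonlocal $h$-mean curvature} of a measurable set $\Om$ at a point $x$ is
\[
\int_{\R^d}h_x\,(\chi_{\Om^c}-\chi_\Om)=\|h\|_{L^1}-2\int_\Om h_x\,,
\]
see \cite{MRT}. Thus it is constant along the boundary exactly when the potential $\int_\Om h_x$ is, and the latter condition makes sense for locally integrable kernels as well.

The model for rigidity results of this kind is Alexandrov's characterization of spheres \cite{Ale}, which was extended to sets of finite perimeter in \cite{DM}. For the fractional kernel, the analogous theorem was proved in \cite{CFSW,CFMN}. Other kernels are treated, for sets with regular boundary, in \cite{BFR,CG}. Arbitrary measurable sets were studied by Bucur and Fragal\`a, first for the characteristic function of a ball \cite{BF1} and then for general kernels \cite{BF2}. All these nonlocal results are obtained by moving planes. For measurable sets that method is long, since the start of the motion, the two types of contact and the extraction of the balls each need an argument of their own. The purpose of this paper is to give a short proof of the result of \cite{BF2}, and to correct its statement.

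We keep the hypotheses of \cite{BF2}. Let $\partial^*\Om$ be the essential boundary of $\Om$, where both $\Om$ and $\Om^c$ have positive upper density. The set $\Om$ is \emph{$h$-critical} if, for some $c>0$,
\begin{equation}\label{f:crit}
\int_\Om h_x=c\qquad\forall x\in\partial^*\Om\,,
\end{equation}
and it is \emph{$h$-nondegenerate} if, for some $\kappa>0$,
\begin{equation}\label{f:nondeg}
\int_\Om|h_p-h_q|\ge\kappa\,|p-q|\qquad\forall p,q\in\partial^*\Om\,.
\end{equation}
The kernel is subject to the \emph{improved integrability condition}
\begin{equation}\label{f:int}
\int_1^{+\infty}r(s)^{d-1}\,ds<+\infty\,,\qquad\text{where } r(s):=\mathcal L^1(\{\varphi>s\})\,.
\end{equation}
Finally, with diameters understood in the essential sense, we set
\[
\eta:=\mathcal L^1\big(\{\varphi=\operatorname{ess\,sup}\varphi\}\big)\,,\qquad
\sigma:=\begin{cases}0&\text{if }\diam\Om\ge r(0)\,,\\ \varphi(\diam\Om)&\text{if }\diam\Om<r(0)\,.\end{cases}
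\]

\begin{theorem}\label{t:main}
Assume \eqref{f:int}, and let $\Om$ be an $h$-critical and $h$-nondegenerate set of finite positive measure. Then $\Om$ is equivalent to a finite union of disjoint balls $B^1,\dots,B^N$, with the following properties.
\begin{itemize}
\item[(i)] Each radius $R_i$ is larger than $\eta/2$.
\item[(ii)] For $i\ne j$, the function $\varphi$ is equal to a constant $\lambda_{ij}\ge\sigma$ on the open interval $\big(\dist(B^i,B^j),\,\diam(B^i\cup B^j)\big)$.
\item[(iii)] We have $\dist(B^i,B^j)\ge r(\sigma)$ if and only if $\lambda_{ij}=\sigma$. If this holds for all $i\ne j$, the radii are equal.
\end{itemize}
In particular, the balls have the same radius and lie at mutual distance at least $r(\sigma)$ whenever
\begin{equation}\label{f:plateau}
\mathcal L^1(\{\varphi=\lambda\})\le2\eta\qquad\forall\lambda>\sigma\,.
\end{equation}
\end{theorem}

\begin{remark}[on the original statement]
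In \cite[Theorem 1]{BF2} (we refer to the arXiv version), the equality of the radii and the bound $\dist(B^i,B^j)\ge r(\sigma)$ are asserted without condition \eqref{f:plateau}. In that generality both are false, by Example \ref{e:counter} below. The gap is in the two remarks of \cite[Steps 3 and 4]{BF2} which derive a distance bound from the fact that a component misses $B_\rho(p)\Delta B_\rho(p')$: such a component may also lie inside both balls. The other assertions of that theorem are proved here under the original hypotheses. Moreover, Theorem \ref{t:main} has a converse (Proposition \ref{p:converse}), so the classification is complete.
\end{remark}

\begin{remark}[on condition \eqref{f:plateau}]
The condition holds if $\varphi$ is strictly decreasing on $(\eta,r(0))$. This covers $h=|x|^{-\alpha}$ with $0<\alpha<d-1$, and also $h=\chi_{B_\rho(0)}$, for which we recover \cite[Theorem 1]{BF1}.

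For compactly supported kernels the condition is sharp. Indeed, let $\varphi$ be a positive constant on an interval $(\alpha,\alpha+4R)$ with $R>\eta/2$. Take two balls of radius $R$ at distance $\alpha$, and a distant copy of this pair. Their union is critical and nondegenerate by Proposition \ref{p:converse}, whereas $\alpha<r(0)=r(\sigma)$.
\end{remark}

\begin{example}\label{e:counter}
Let $h=\chi_{B_1(0)}+\chi_{B_{10}(0)}$, so that $\eta=1$ and $r(0)=10$. Let $f(R):=\int_Bh_p$, where $B$ is a ball of radius $R$ and $p\in\partial B$, and let $\omega_d$ be the volume of the unit ball. The function $f$ is continuous, and $f(2)-f(1)\ge(2^d-1)\omega_d>\omega_d$. Hence $f(R)=f(1)+\omega_d$ for some $R\in(1,2)$.

Let $\Om$ consist of two unit balls at distance $2$, and of a ball of radius $R$ at distance larger than $10$ from both. Then $\int_\Om h_p=f(1)+\omega_d$ on all three spheres, and $\Om$ is nondegenerate by Proposition \ref{p:converse}. However, the radii are different, and two of the balls are at distance $2<10=r(\sigma)$.
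\end{example}

The proof starts from a balance of forces. Cut $\Om$ into parallel chords, and separate those with a low midpoint from those with a high midpoint. By criticality, the total force between the two families has no component along the chords. Since all its contributions have the same sign, each of them vanishes. This is an infinitesimal form of the argument by continuous Steiner symmetrization \cite{Br} used by Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} and, closest to our setting, by G\'omez-Serrano, Park, Shi and Yao \cite[Theorem C]{GPSY}, who deal with Lipschitz domains and strictly monotone kernels. What we add is the treatment of merely measurable sets and of kernels with plateaus, for which many of the contributions vanish without any symmetry. There we borrow an idea from \cite{BF1,BF2}: if a boundary point lies in a lune $B_\rho(p)\sm\overline B_\rho(q)$, then the roles of that point and of $p$ can be exchanged. No result of these papers is used. We rely only on Lebesgue's density theorem and on basic properties of Lipschitz and $BV$ functions \cite{AFP}.

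Section \ref{s:prel} fixes the notation and contains the converse statement. Section \ref{s:proof} contains the proof of Theorem \ref{t:main}, in four steps.

\section{Preliminaries}\label{s:prel}

From now on $h$ satisfies \eqref{f:int}. For a bounded Borel set $F$, we put $u_F(x):=\int_Fh_x$.

\subsection{On the variation of the kernel}

Let
\[
S:=\{\rho>0\ :\ \varphi\text{ is not constant in any neighbourhood of }\rho\}\,.
\]
Then $\varphi$ is constant on an open interval if and only if the interval misses $S$. In particular, $\eta=\inf S$. By the coarea formula \cite[Theorem 3.40]{AFP},
\[
|Dh|(B_t(0))=d\omega_d\int_{\{s>0\,:\,r(s)<t\}}r(s)^{d-1}\,ds\,.
\]
By \eqref{f:int}, this quantity is finite and tends to $0$ as $t\to0$. Hence $h\in BV_{\rm loc}(\R^d)$, and $|Dh|$ is concentrated on $\{z:|z|\in S\}$.

\begin{lemma}\label{l:bv}
For every bounded Borel set $F$ and all $p,q\in\R^d$,
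\begin{equation}\label{f:bv}
\int_F|h_p-h_q|\le\int_{[p,q]}|Dh_x|(F)\,d\HH(x)\,.
\end{equation}
In particular, $u_F$ is locally Lipschitz.
\end{lemma}

\begin{proof}
Both sides are Radon measures in $F$, so it is enough to compare them on non-negative functions in $C_c(\R^d)$. For the mollified kernels $h*\psi_\varepsilon$, the inequality follows from the fundamental theorem of calculus. We then use $|\nabla(h*\psi_\varepsilon)|\le|Dh|*\psi_\varepsilon$ and let $\varepsilon\to0$.
\end{proof}

\subsection{On the choice of a representative}

Let $\Om$ be as in Theorem \ref{t:main}. Let $A$ be the largest open set with $|A\sm\Om|=0$, and $A'$ the largest open set with $|A'\cap\Om|=0$. The closed set $\Gamma:=\R^d\sm(A\cup A')$ contains $\partial A$.

\begin{lemma}\label{l:rep}
The set $A\cup\Gamma$ is bounded, and \eqref{f:crit} and \eqref{f:nondeg} hold on $\Gamma$.
\end{lemma}

\begin{proof}
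We first check that $\Gamma=\overline{\partial^*\Om}$, the inclusion $\supset$ being clear. A ball centred on $\Gamma$ contains density points of $\Om$ and of $\Om^c$. Sliding a small ball from one to the other, we find inside it an arbitrarily small closed ball which is exactly half filled by $\Om$. By iteration, we obtain nested half-filled balls shrinking to a point. At that point both upper densities are at least $2^{-d-1}$, so it belongs to $\partial^*\Om$.

By \eqref{f:crit} and \eqref{f:nondeg}, $\kappa|p-q|\le2c$ on $\partial^*\Om$, so $\Gamma$ is bounded. The exterior of a large ball is connected and has infinite measure, hence it lies in $A'$. The last assertion follows by continuity, thanks to \eqref{f:bv}.
\end{proof}

Let $Z\subset\Gamma$ be the set of points where $\Om\cap\Gamma$ has density one. Changing $\Om$ by a null set, we assume that
\[
\Om=A\sqcup Z\,.
\]
Every point of $Z$ is a density point of $Z$. It is not yet known that $Z$ is empty.

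\subsection{On chords and lunes}

Given a unit vector $e$, we call its direction \emph{vertical}, and $x_e:=x\cdot e$ the \emph{height} of $x$. A \emph{chord} is a connected component of the intersection of $A$ with a vertical line. Its endpoints belong to $\Gamma$. For $y\in A$, we denote by $J_y$ the chord through $y$.

We say that chords converge if their endpoints do. Since $A$ is bounded and open,
\begin{equation}\label{f:lsc}
\text{if $x_n\to x\in A$, a subsequence of $J_{x_n}$ converges to a segment containing $\overline{J_x}$.}
\end{equation}

For $y\in A$, let $m(y)$ be the height of the midpoint of $J_y$, and let $g_y(x)$ be the mean value of $h_x$ over $J_y$. For $y\in Z$, let $m(y):=y_e$ and $g_y(x):=h_x(y)$. These functions are Borel, because the heights of the endpoints of $J_y$ are semicontinuous on $A$. By Fubini's theorem,
\begin{equation}\label{f:sum}
u_F(x)=\int_Fg_y(x)\,dy\quad\text{if $F\subset\Om$ contains every chord it meets.}
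\end{equation}
Moreover,
\begin{equation}\label{f:mono}
\text{on each vertical line, $g_y(x)$ is a non-increasing function of $|x_e-m(y)|$.}
\end{equation}
This is clear for $y\in Z$. For $y\in A$, the layer-cake formula reduces it to the same property of $x\mapsto\HH(J_y\cap B_\rho(x))$, which is the overlap of a fixed interval with a sliding one.

For $p\ne q$, let $\tau_{pq}$ be the reflection exchanging $p$ and $q$. We call its fixed hyperplane the \emph{mirror}. We set
\[
W_{pq}:=\{y\ :\ \text{some $\rho\in S$ lies strictly between $|y-p|$ and $|y-q|$}\}\,.
\]
This is the union, over $\rho\in S$, of the open \emph{lunes} $B_\rho(q)\sm\overline B_\rho(p)$ and of their mirror images. We have $h_p\ne h_q$ on $W_{pq}$. Outside $W_{pq}$ we have $h_p=h_q$ a.e., since $\varphi$ has at most countably many jumps. For a chord $J=(p,q)$, we write $\tau_J:=\tau_{pq}$ and $W_J:=W_{pq}$.

\subsection{On the admissible unions of balls}

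The next result is needed for the examples, but not for the proof of Theorem \ref{t:main}.

\begin{proposition}\label{p:converse}
A finite union of disjoint balls satisfying {\rm(i)} and {\rm(ii)} is $h$-nondegenerate. It is $h$-critical if and only if the number $\int_{B^i}h_p+\sum_{j\ne i}\lambda_{ij}|B^j|$, where $p\in\partial B^i$, does not depend on $i$.
\end{proposition}

\begin{proof}
For $p\in\partial B^i$ and $j\ne i$, we have $h_p=\lambda_{ij}$ on $B^j$. This gives the second assertion.

Let $B$ be one of the balls, with radius $R$ and, say, centre $0$. By rotation invariance, $\int_Bh_p(y)\,y\,dy=\beta p$ for all $p\in\partial B$, where
\[
2\beta R^2=\int_B\big(h_p(y)-h_{-p}(y)\big)\,y\cdot p\,dy\,.
\]
The integrand is non-negative, and it is positive near $p$ because $2R>\eta$. Hence $\beta>0$, and $R\int_B|h_p-h_q|\ge\beta|p-q|$ for all $p,q\in\partial B$. If instead $p\in\partial B^i$ and $q\in\partial B^j$ with $i\neq j$, then $\int_{B^i}|h_p-h_q|=\int_{B^i}|h_p-\lambda_{ij}|$ is a positive number depending only on $i$ and $j$.
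\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

{\bf Outline.} We say that two points $p,q\in\Gamma$ on the same vertical line are \emph{conjugate} if
\[
g_y(p)=g_y(q)\qquad\text{for a.e. }y\in\Om\,.
\]
This is an equivalence relation. It says that the equality $u_\Om(p)=u_\Om(q)$ holds chord by chord. In Step 1 we show that the endpoints of almost every chord are conjugate, and in Step 2 we translate this into geometric terms. In Step 3 we deduce that $m$ is locally constant on $A$, so that the components of $A$ are balls. In Step 4 we remove $Z$ and study the position of the balls.

\subsection{Step 1 (balance of forces)}
We prove two claims.

\smallskip
$\bullet$ {\it Claim 1a. On almost every vertical line, the endpoints of each chord are conjugate.}

\smallskip
$\bullet$ {\it Claim 1b. If $x,y\in Z$, then $|x-y|\notin S$.}

\smallskip
Fix $t\in\R$, and split $\Om$ into $E:=\{m<t\}$ and $F:=\{m\ge t\}$. The Lipschitz function $u_\Om$ equals $c$ on $\Gamma$. Hence $\partial_eu_\Om$ vanishes a.e.\ on $Z$ and has zero integral on each chord, so that $\int_E\partial_eu_\Om=0$. Also $\int_E\partial_eu_E=0$, because this is the derivative at $s=0$ of the even function $s\mapsto\int_E\int_Eh(x-y+se)\,dy\,dx$. By subtraction,
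\begin{equation}\label{f:balance}
0=\int_E\partial_eu_F=\int_{E\cap Z}\partial_eu_F+\int_{e^\perp}\ \sum_{(a,b)\subset E}\big(u_F(b)-u_F(a)\big)\,.
\end{equation}
Here the sum runs over the chords of $E$ on a given vertical line, with $b$ the upper endpoint.

Let $y\in F$. By \eqref{f:mono}, $g_y$ is non-decreasing in the direction $e$ on the halfspace $\{x_e<t\}$, which contains $E\cap Z$. For the same reason $g_y(b)\ge g_y(a)$, since the midpoint of $(a,b)$ has height less than $m(y)$. In view of \eqref{f:sum}, all the terms in \eqref{f:balance} are non-negative, and therefore they all vanish.

\medskip
{\it Proof of Claim 1a.} Apply this to all rational $t$. On almost every vertical line, each chord $(a,b)$, with midpoint at height $m_0$ say, satisfies $g_y(a)=g_y(b)$ for a.e.\ $y$ with $m(y)>m_0$. Replacing $e$ by $-e$, we get the same for $m(y)<m_0$. For $m(y)=m_0$ the equality follows from \eqref{f:mono}. \qed

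\medskip
{\it Proof of Claim 1b.} Suppose that $|x-y|\in S$. Choose $e$ pointing from $x$ to $y$, and $t$ strictly between their heights. Let $E':=E\cap Z$ and $F':=F\cap Z$. Since $\partial_eu_{F\cap A}\ge0$ below the height $t$, we have
\[
0=\int_{E'}\partial_eu_F\ge\int_{E'}\partial_eu_{F'}=\int_{\R^d}|E'\cap(F'+z)|\,d(\partial_eh)(z)\,.
\]
The last integrand is continuous and vanishes for $z_e\ge0$. It is positive at $z=x-y$, because $x$ and $y$ are density points of $E'$ and $F'$. On $\{z_e<0\}$ the measure $\partial_eh$ is non-negative, and its support contains $x-y$ because $|x-y|\in S$. So the integral is positive, a contradiction. \qed

\subsection{Step 2 (geometry of conjugate points)}
We prove three claims.

\smallskip
$\bullet$ {\it Claim 2a. If $p\ne q$ are conjugate, then $[y,\tau_{pq}y]\subset A$ for every $y\in\Om\cap W_{pq}$.}

\smallskip
$\bullet$ {\it Claim 2b. If $[p,q]$ is a limit of chords, all the points of $\Gamma\cap[p,q]$ are conjugate to each other. In particular, the endpoints of every chord are conjugate.}

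\smallskip
$\bullet$ {\it Claim 2c. If $J$ is a chord and $z\in\Gamma\cap W_J$, no point other than $z$ and $\tau_Jz$ is conjugate to $z$.}

\medskip
{\it Proof of Claim 2a.} Write $\tau=\tau_{pq}$ and $W=W_{pq}$. Since $h_p=h_q$ a.e.\ on $Z$, the open set $W$ meets $Z$ in a null set. As $Z$ consists of density points, $W\cap Z=\emptyset$.

The function $h_q-h_p$ is odd under $\tau$. Hence, for the chords $J$ on almost every vertical line,
\[
0=\int_J(h_q-h_p)\,d\HH=\int_{J\sm\tau J}(h_q-h_p)\,d\HH\,.
\]
The set $J\sm\tau J$ lies on one side of the mirror, where $h_q-h_p$ does not change sign. So its intersection with $W$ has zero length. Thus, for a.e.\ $y\in A\cap W$, we have $\tau y\in J_y$, that is, $[y,\tau y]\subset A$.

Now let $y\in A\cap W$ be arbitrary, and let $B\subset A\cap W$ be an open ball around $y$. By what we just proved, the convex hull of $B\cup\tau B$ lies in $A$ up to a null set. Being open, it lies in $A$, by the maximality of $A$. \qed

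\medskip
{\it Proof of Claim 2b.} Suppose first that the approximating chords have conjugate endpoints $p_n\to p$ and $q_n\to q$. We have
\[
\int_\Om|g_y(p_n)-g_y(p)|\,dy\le\int_\Om|h_{p_n}-h_p|\to0\,,
\]
and likewise for $q_n$. So $p$ and $q$ are conjugate. If $z\in\Gamma\cap[p,q]$, then \eqref{f:mono} gives
\[
g_y(z)\ge\min\{g_y(p),g_y(q)\}=g_y(p)\qquad\text{for a.e. }y\in\Om\,.
\]
Both sides have integral $c$ over $\Om$, so $z$ is conjugate to $p$.

By Claim 1a and \eqref{f:lsc}, the closure of any chord is contained in a limit segment of this kind. Hence every chord has conjugate endpoints, and the initial assumption is always satisfied. \qed

\medskip
{\it Proof of Claim 2c.} Let $\rho\in S$ lie strictly between the distances from $z$ to the endpoints of $J$. For $x$ on the vertical line through $z$, put $\ell(x):=\HH(J\cap B_\rho(x))$. This is a non-increasing function of the distance from $x$ to the mirror of $\tau_J$. It has slope $\pm1$ near $z$, since one endpoint of $J$ is in $B_\rho(z)$ and the other is outside $\overline B_\rho(z)$. Hence $\ell$ takes the value $\ell(z)$ only at $z$ and $\tau_Jz$.

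Let $z'\ne z$ be conjugate to $z$. By Claim 2a, $\tau_{zz'}$ exchanges the parts of $J$ lying in $B_\rho(z)\sm\overline B_\rho(z')$ and in $B_\rho(z')\sm\overline B_\rho(z)$. Therefore $\ell(z')=\ell(z)$, and $z'=\tau_Jz$. \qed

\medskip
Claims 2b and 2c together show that, for every chord $J$ and every $z\in\Gamma\cap W_J$,
\begin{equation}\label{f:limit}
\text{a limit of chords which contains $z$ and has positive length is equal to $[z,\tau_Jz]$.}
\end{equation}

\subsection{Step 3 (the components are balls)}
We prove two claims.

\smallskip
$\bullet$ {\it Claim 3a. For every chord $I=(a,b)$, there is a chord $J$ such that $b\in W_J$.}

\smallskip
$\bullet$ {\it Claim 3b. Every connected component of $A$ is a ball.}

\medskip
{\it Proof of Claim 3a.} By nondegeneracy, $\Om$ meets $W_I$. By Claim 2a, $A$ then meets a lune $L=B_\rho(b)\sm\overline B_\rho(a)$ with $\rho\in S$. On the other hand, $L$ contains a point $y$ on the line of $I$, beyond $b$. The segment $[y,\tau_Iy]$ passes through $b\notin A$, so $y\notin A$, again by Claim 2a. Since $L$ is connected, it contains a point $z\in\partial A$.

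Take $y_n\in A\cap L$ with $y_n\to z$. By Claim 2a, $J_{y_n}\supset[y_n,\tau_Iy_n]$. So a subsequence of these chords converges to a segment containing $[z,\tau_Iz]$, and by \eqref{f:limit} the limit is exactly $[z,\tau_Iz]$. Since
\[
|b-z|<\rho<|a-z|=|b-\tau_Iz|\,,
\]
we can take $J=J_{y_n}$ for a large $n$ in the subsequence. \qed

\medskip
{\it Proof of Claim 3b.} Let $x\in A$ and $J_x=(a,b)$, and let $J$ be given by Claim 3a. By Claim 2c, the chord $J_x$ is symmetric under $\tau_J$. Let $x_n\to x$. By \eqref{f:lsc} and \eqref{f:limit}, a subsequence of $J_{x_n}$ converges to $[a,b]$. Along it, for $n$ large, one endpoint of $J_{x_n}$ lies in the open set $W_J$. By Claim 2c, $J_{x_n}$ is then symmetric under $\tau_J$ too, that is, $m(x_n)=m(x)$. This proves that $m$ is locally constant on $A$.

Let $U$ be a component of $A$. For every direction $e$, all the chords contained in $U$ are bisected by one hyperplane orthogonal to $e$. This hyperplane passes through the barycentre of $U$, which we take as the origin. So $U$ is invariant under all linear reflections, hence under rotations, and it contains $[-y,y]$ for every $y\in U$. Thus $U$ is a ball. \qed

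\subsection{Step 4 (conclusion)}
The last claims are the following.

\smallskip
$\bullet$ {\it Claim 4a. If $B$ is a component of $A$, $x\in B$ and $y\in\Om\sm B$, then $|x-y|\notin S$.}

\smallskip
$\bullet$ {\it Claim 4b. The set $Z$ is negligible.}

\smallskip
$\bullet$ {\it Claim 4c. The components of $A$ are finitely many and have the properties stated in Theorem~\ref{t:main}.}

\medskip
{\it Proof of Claim 4a.} Choose $e$ pointing from the centre of $B$ to $y$, and let $I=(a,b)$ be the vertical diameter of $B$, with $b$ the upper endpoint. The segment $[y,\tau_Iy]$ contains $b\notin A$, so $y\notin W_I$ by Claim 2a. This means that $S$ misses the interval $(|y-b|,|y-a|)$, which contains $|x-y|$. \qed

\medskip
{\it Proof of Claim 4b.} By Claims 1b and 4a, $|Dh_x|(\Om)=0$ for every $x\in Z$. Suppose that $|Z|>0$. Then $Z$ has positive length on some line. Let $p\in Z$ be a one-dimensional density point of $Z$ on that line, and let $q\to p$ within $Z$ along the line. Since $|Dh_x|(\Om)$ is locally bounded in $x$, \eqref{f:nondeg} and \eqref{f:bv} give
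\[
\kappa|p-q|\le C\,\HH([p,q]\sm Z)=o(|p-q|)\,,
\]
which is impossible. \qed

\medskip
{\it Proof of Claim 4c.} Let $B$ be a component, of radius $R$. By Claim 4a, for $x\in B$,
\[
|Dh_x|(\Om)=|Dh_x|(B)\le|Dh|(B_{2R}(0))\,.
\]
Applying \eqref{f:nondeg} and \eqref{f:bv} to the endpoints of a diameter of $B$, we obtain $|Dh|(B_{2R}(0))\ge\kappa$. This forces $2R>\inf S=\eta$, which is (i). It also bounds $R$ from below by a positive number independent of $B$, so there are finitely many components.

The interval in (ii) is the set of distances between points of $B^i$ and points of $B^j$. It misses $S$ by Claim 4a, so $\varphi$ is a constant $\lambda_{ij}$ on it. Since $\varphi\ge\sigma$ on $(0,\diam\Om)$, we have $\lambda_{ij}\ge\sigma$. This proves (ii).

The first assertion of (iii) holds because $\{\varphi>\sigma\}$ is an interval with endpoints $0$ and $r(\sigma)$. Assume now that $\lambda_{ij}=\sigma$ for all $i\neq j$. Then criticality reads
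\[
\int_{B^i}(h_p-\sigma)=c-\sigma|\Om|\qquad\forall p\in\partial B^i\,,\quad\forall i\,.
\]
If $R_i<R_j$, let $B'$ be a ball of radius $R_i$ internally tangent to $B^j$ at a point $p$. We get $\int_{B^j\sm B'}(h_p-\sigma)=0$. But the integrand is non-negative, and it is positive near $p$, since $\varphi$ is not constant on $(0,2R_j)$. As $B^j\sm B'$ has positive measure in every neighbourhood of $p$, this is a contradiction. Hence the radii are equal.

Finally, the interval in (ii) has length $2R_i+2R_j>2\eta$, so \eqref{f:plateau} forces $\lambda_{ij}=\sigma$. The proof of Theorem \ref{t:main} is complete. \qed

\begin{remark}[on strictly decreasing kernels]
Before Step 3, nondegeneracy is used only to show that $\Om$ is bounded. If $\varphi$ is strictly decreasing, then $S=(0,+\infty)$, and $W_{pq}$ is the complement of the mirror. Claim 1b then gives $Z=\emptyset$, and Claims 1a and 2a show that $m$ is constant on $A$. Thus, for such kernels satisfying \eqref{f:int}, every bounded $h$-critical set of positive measure is equivalent to a ball, with no further assumption.
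\end{remark}

\end{document}
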